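\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,top=2.54cm,bottom=2.54cm,left=1.90cm,right=1.90cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\WW}{\mathcal{W}_1}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Bz}{\overline{B}_0}
\newcommand{\oM}{\overline{M}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}[section]
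\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Sharp rate and fluctuations for the Young measure of a passive vector]{Sharp Wasserstein rate and Gaussian fluctuations for the Young measure of a passive vector field under a stochastic scaling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Butori, Flandoli, Luongo and Tahraoui showed that the Young measure of a vector field, transported and stretched on $\T^3$ by a noise with wavelengths of order $1/n$, converges in probability to the solution of a deterministic equation. For the same model and the same initial data we determine the speed of this convergence. The $1$-Wasserstein distance to the limit is of exact order $1/n$, in mean and almost surely. Smooth observables, such as the magnetic energy, converge at the faster rate $n^{-3/2}$ and obey a functional central limit theorem, whose covariance is given by an isotropic Brownian flow. We also show that the convergence of Young measures holds almost surely for every measurable initial field.
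\end{abstract}
\maketitle

\section{Introduction}

This work measures how far the values of a randomly stretched vector field are from their limit distribution. We look first at all Lipschitz observables at once, and find matching upper and lower bounds. Then we fix a smooth observable. The error is now much smaller, and we identify its law.

\subsection{The speed of convergence}
Let $B^n$ solve, on the torus $\T^3$, the ideal induction equation
\begin{equation}\label{spde}
dB^n=\sum_{k,j}\left(\sigma^n_{k,j}\cdot\nabla B^n-B^n\cdot\nabla\sigma^n_{k,j}\right)\circ dW^{k,j}_t,\qquad B^n|_{t=0}=\Bz .
\end{equation}
The noise lives on the modes $n\le|k|\le 2n$ and its gradient is of order one. Limits of this kind originate in the work of Galeati \cite{Ga} on passive scalars. Butori, Flandoli, Luongo and Tahraoui \cite{BFLT} proposed to study \eqref{spde} through the Young measure
\[
\mu_n(t)=\delta_{B^n_t(x)}(db)\,dx .
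\]
Their main result \cite[Theorem 2.10]{BFLT} concerns divergence free data $\Bz\in H^1$ with zero mean. It states that $\mu_n$ converges in probability, weakly and uniformly on $[0,T]$, to the solution of
\begin{equation}\label{limit}
\partial_t\mu=\operatorname{div}_b\left(\mathcal L(b)\nabla_b\mu\right),\qquad \mu(0)=\delta_{\Bz(x)}(db)\,dx,\qquad \mathcal L(b)=\kappa\left(2|b|^2I-b\otimes b\right),
\end{equation}
with $\kappa>0$ given below. The proof is by compactness and gives no rate. The same scaling has been applied to polymer densities in \cite{FT,Ta,BT}, again with weak convergence in the scaling parameter as the conclusion. Rates are known for scalars \cite{FGL}, and the mean field of the resistive equation is treated in \cite{BL}. We know of no rate for $\mu_n$.

We prove that, for every nonzero $\Bz\in H^1$, the Wasserstein distance on $\T^3\times\R^3$ satisfies
\begin{equation}\label{introrate}
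\EE\,\WW(\mu_n(t),\mu(t))\asymp\min\left\{\sqrt t,\ \frac1n\right\},\qquad n\ge1,\quad t\in[0,T].
\end{equation}

Let us explain the exponent. The torus contains about $n^3$ correlation cells of the noise. If each cell contributed one independent sample of $\mu$, the distance in six dimensions would be of order $(n^3)^{-1/6}=n^{-1/2}$, see \cite{Du}. But each cell contributes a three dimensional piece of the graph of $B^n_t$, and its values fill an open set of $\R^3$. We show that the distribution of the values over many cells is close to its mean even in \emph{total variation}. Mass can therefore be matched by moving it across a bounded number of cells on average. In the other direction, a graph of slope $n$ cannot come closer than $c/n$ to a measure which is spread out in $b$.

\subsection{The fluctuations}
For a smooth $f(x,b)$ of at most quadratic growth we prove that
\[
n^{3/2}\left(\int_{\T^3}f(x,B^n_t(x))\,dx-\int f\,d\mu(t)\right)
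\]
converges, as a process, to a Gaussian limit. We also give a simple condition for the limit to be nonzero, which covers the magnetic energy.

An upper bound of order $n^{-3/2}$ for the stretching martingale already appears in the proof of \cite[Proposition 4.11]{BFLT}. The difficulty is to find the limit of its quadratic variation. This is a weighted sum, over the shell $n\le|k|\le2n$, of the squared Fourier coefficients of a nonlinear function of $B^n$. Replacing $\mu_n$ by $\mu$ in it gives zero in the limit. The true limit depends on the joint law of $B^n$ at two points at distance of order $1/n$, which the Young measure does not record. We express it through an isotropic Brownian flow on $\R^3$ \cite{BH,LJ}; see \cite{BR} for such flows in dynamo theory. For scalar equations with transport noise, Gaussian fluctuations of the solution itself were obtained in \cite{GL,KLM}.

\subsubsection*{Plan of the Paper}
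Section \ref{sec:setup} describes the model and states Theorems \ref{thm:rate} and \ref{thm:clt}. Section \ref{sec:flow} collects estimates on the Lagrangian flow at the scale of the noise. The two theorems are proved in Sections \ref{sec:rate} and \ref{sec:clt}. Two non-degeneracy lemmas are postponed to Appendix \ref{app}.

\section{Functional Analytic Setup and Main Results}\label{sec:setup}
\subsection{Notation}
We set $\T^3_n=\R^3/(2\pi n\Z)^3$ and $\T^3=\T^3_1$, and $|z|_n$ is the distance from $z$ to $(2\pi n\Z)^3$. We also set
\[
S=\{\xi\in\R^3:1\le|\xi|\le2\},\qquad S_n=S\cap n^{-1}\Z^3,\qquad \Pi_\xi=I-\frac{\xi\otimes\xi}{|\xi|^2}.
\]
For vector fields $(\nabla v)_{ij}=\partial_jv_i$. For matrices $A:A'=\sum A_{ij}A'_{ij}$, and $|A|$ is the Hilbert--Schmidt norm. We often use that $\det M=1$ implies $|M|\ge1$ and $|M^{-1}|\le|M|^2$. The norm of $L^p(\Omega)$ is $\norm{\cdot}_p$, and $p$ is always finite.

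The time $T>0$ and the noise intensity $\chi>0$ are fixed. Constants hidden in $\lesssim$ may depend on them and on the exponents and orders of derivatives involved. They never depend on $n$, on points of space, or on times in $[0,T]$. The letter $q$ denotes a universal exponent which may change from line to line.

\subsection*{Young Measures and the Wasserstein Distance}
Let $\mathcal Y$ be the set of nonnegative measures on $\T^3\times\R^3$ whose first marginal is the Lebesgue measure, with the weak topology. We write $\langle f,\mu\rangle=\int f\,d\mu$. For $\mu,\nu\in\mathcal Y$ with finite first moments,
\[
\WW(\mu,\nu)=\sup\left\{\langle f,\mu-\nu\rangle:\ f\text{ smooth},\ |\nabla f|\le1\right\}.
\]
A fixed countable family of functions suffices in this supremum. By Kantorovich duality, $\WW$ is also the minimal integral of the distance over couplings of $\mu$ and $\nu$.

\subsection*{The Model}
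We use the noise of \cite{BFLT}. For $k\in\Z^3\setminus\{0\}$ and $j\in\{1,2\}$ let
\[
\sigma^n_{k,j}(x)=\sqrt\chi\,\one_{\{n\le|k|\le2n\}}|k|^{-5/2}a_{k,j}e^{ik\cdot x},
\]
where $a_{k,1},a_{k,2}$ is an orthonormal basis of $k^\perp$ and $a_{-k,j}=a_{k,j}$. The complex Brownian motions satisfy $W^{-k,j}=\overline{W^{k,j}}$ and $[W^{k,j},W^{l,m}]_t=2t\,\delta_{k,-l}\delta_{j,m}$.

Let $U^n=-\sum_{k,j}\sigma^n_{k,j}W^{k,j}$ and let $\phi_t$ be the flow of $d\phi_t=U^n(dt,\phi_t)$. The covariance of $U^n$ is an even function of the difference of the two points, so the It\^o and Stratonovich forms of this equation agree. Hence $\phi_t$ is a flow of smooth volume preserving diffeomorphisms \cite{Ku}. For any measurable $\Bz:\T^3\to\R^3$ we define $B^n$ by Cauchy's formula
\begin{equation}\label{cauchy}
B^n_t(\phi_t(x))=\nabla\phi_t(x)\Bz(x),\qquad\text{so that}\qquad \langle f,\mu_n(t)\rangle=\int_{\T^3}f\left(\phi_t(x),\nabla\phi_t(x)\Bz(x)\right)dx .
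\end{equation}
This formula preserves $H^1$ regularity, and it preserves the class of divergence free fields with zero mean. It\^o's formula with $f=\varphi(x)\cdot b$ gives the weak It\^o form of \eqref{spde}. For the data of \cite{BFLT}, therefore, $B^n$ is the unique solution of \cite[Theorem 2.9]{BFLT}.

To describe the limit, introduce the quadratic forms on $3\times3$ matrices
\begin{equation}\label{defC}
\mm_\xi(A)=2\chi\one_S(\xi)|\xi|^{-5}|\Pi_\xi A\xi|^2,\qquad \CC(A)=\int_S\mm_\xi(A)\,d\xi=\kappa\left(4|A|^2-\tr(A^2)-(\tr A)^2\right),
\end{equation}
where $\kappa=\frac{8\pi\chi\log2}{15}$. Let $\overline G$ be the matrix Brownian motion with $\EE(A:\overline G_1)^2=\CC(A)$, and set
\[
d\oM_t=d\overline G_t\,\oM_t,\qquad \oM_0=I,\qquad P_tf(x,b)=\EE f(x,\oM_tb).
\]
We have $\CC(\omega\otimes b)=2\,\omega\cdot\mathcal L(b)\omega$ and $\operatorname{div}\mathcal L=0$. Thus $P_t$ has generator $\mathcal L(b):\nabla_b^2=\operatorname{div}_b(\mathcal L\nabla_b\,\cdot)$, and in particular $P_t|b|^2=e^{10\kappa t}|b|^2$. We define $\mu$ by
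\[
\langle f,\mu(t)\rangle=\int_{\T^3}P_tf(x,\Bz(x))\,dx .
\]
It solves \eqref{limit}. By the uniqueness result \cite[Proposition 4.10]{BFLT}, it is the limit found in that paper.

\subsection{Main Results}
\subsection*{The Wasserstein Distance}
Write $D_n(t)=\WW(\mu_n(t),\mu(t))$.

\begin{theorem}\label{thm:rate}
Let $\Bz\in H^1(\T^3;\R^3)$ be nonzero. There are constants $0<c\le C<\infty$, depending only on $\Bz,\chi,T$, such that
\begin{equation}\label{rate}
c\min\{\sqrt t,n^{-1}\}\le\EE D_n(t)\le C\min\{\sqrt t,n^{-1}\}\qquad\text{for all }n\ge1,\ t\in[0,T].
\end{equation}
Moreover $n\sup_{t\le T}D_n(t)$ is bounded in every $L^p(\Omega)$. Almost surely, for every $t\in(0,T]$,
\[
c\le\liminf_{n\to\infty}nD_n(t)\le\limsup_{n\to\infty}\,n\sup_{s\le T}D_n(s)\le C .
\]
\end{theorem}

The proof also removes all assumptions on the datum from the qualitative statement.

\begin{corollary}\label{cor}
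For every measurable $\Bz:\T^3\to\R^3$, $\mu_n\to\mu$ in $C([0,T];\mathcal Y)$ almost surely.
\end{corollary}

\subsection*{Smooth Observables}
Let $\TT$ be the Fr\'echet space of smooth functions on $\T^3\times\R^3$ for which all the seminorms $\sup(1+|b|)^{j-2}|\nabla_x^i\nabla_b^jf|$ are finite. It contains $C_c^\infty$ and $|b|^2$. If $f\in\TT$, the matrix $F_f=\nabla_bf\otimes b$ has entries in $\TT$.

Let $u^\infty(t,y)$ be the centred Gaussian field on $\R^3$ with covariance $(t\wedge t')Q(y-y')$, where
\[
Q(z)=2\chi\int_S|\xi|^{-5}\Pi_\xi e^{i\xi\cdot z}d\xi .
\]
Its flow $Y^\infty_t$ is a smooth volume preserving isotropic Brownian flow \cite{BH,LJ}. The matrix field $\mathcal M_t=\nabla Y_t^\infty\circ(Y_t^\infty)^{-1}$ is stationary in space.

Identify matrices with vectors of $\R^9$, and $\mm_\xi$ with a symmetric $9\times9$ matrix. A stationary, mean square continuous matrix field $\Phi$ has a spectral measure $\Sigma_\Phi$, and we define $[\Phi]\geq 0$ by
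\[
\EE[\Phi(z)\otimes\Phi(0)]=\int e^{i\xi\cdot z}\,\Sigma_\Phi(d\xi),\qquad [\Phi]^2=(2\pi)^3\int\mm_\xi:\Sigma_\Phi(d\xi).
\]
On jointly stationary fields $[\,\cdot\,]$ is a Hilbert seminorm. It vanishes on constants, and $[\Phi]\lesssim\norm{\Phi(0)}_2$. Let $\qq_s$ be the symmetric bilinear form on $\TT$ with
\[
\qq_s(f,f)=\int_{\T^3}\left[F_f\big(x,\mathcal M_s(\cdot)\Bz(x)\big)\right]^2dx .
\]

\begin{theorem}\label{thm:clt}
Let $\Bz\in L^4(\T^3;\R^3)$, for instance $\Bz\in H^1$, and set $\XX^n_t(f)=n^{3/2}\langle f,\mu_n(t)-\mu(t)\rangle$. For $f_1,\dots,f_l\in\TT$, the process $(\XX^n(f_i))_{i\le l}$ converges in law in $C([0,T];\R^l)$ to a centred Gaussian process $(\XX(f_i))_{i\le l}$ with
\begin{equation}\label{cov}
\EE\left[\XX_t(f)\XX_{t'}(f')\right]=\int_0^{t\wedge t'}\qq_s(P_{t-s}f,P_{t'-s}f')\,ds .
\end{equation}
For $t>0$, the variance of $\XX_t(f)$ is strictly positive whenever the set
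\begin{equation}\label{nondeg}
\left\{x\in\T^3:\ \Bz(x)\neq0,\ \nabla_b^2P_tf(x,\Bz(x))\ne0\right\}
\end{equation}
has positive measure.
\end{theorem}

Take for example $f=|b|^2$, $\Bz\ne0$ and $t>0$. Then
\[
n^{3/2}\left(\norm{B^n_t}_{L^2}^2-e^{10\kappa t}\norm{\Bz}_{L^2}^2\right)
\]
has a non-degenerate Gaussian limit. The exponential law for the energy found in \cite{BFLT} thus holds for a single realization of the noise, with an error of exact order $n^{-3/2}$ in probability.

\begin{remark}
We do not track the dependence of the constants on $T$, and we do not decide whether $nD_n(t)$ has a limit.
\end{remark}

\section{The Flow at the Scale of the Noise}\label{sec:flow}
We magnify space by the factor $n$ and set
\[
u(t,y)=nU^n(t,y/n),\qquad Y_t(y)=n\phi_t(y/n),\qquad M_t(y)=\nabla Y_t(y)=\nabla\phi_t(y/n).
\]
Then $Y$ is the flow of $u$ on $\T^3_n$, and we use the same letter for its lift to $\R^3$. Taking real and imaginary parts, we write $u$ as a finite sum $\sum_mu_m(y)w^m_t$ with independent standard real Brownian motions $w^m$. A direct computation gives
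\begin{align*}
\sum_mu_m(y)\otimes u_m(y')&=Q_n(y-y'),\qquad Q_n(z)=\frac{2\chi}{n^3}\sum_{\xi\in S_n}|\xi|^{-5}\Pi_\xi e^{i\xi\cdot z},\\
\sum_m(A:\nabla u_m(y))^2&=\CC_n(A):=\frac1{n^3}\sum_{\xi\in S_n}\mm_\xi(A).
\end{align*}

\subsection{Uniform Estimates}
\begin{lemma}\label{lem:noise}
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For every $r\ge0$ we have $\sum_m|\nabla^ru_m|^2\lesssim1$ and $|\nabla^rQ_n(z)|\lesssim(1+|z|_n)^{-1}$, and $\nabla^rQ_n\to\nabla^rQ$ locally uniformly. Moreover $|\CC_n-\CC|\lesssim n^{-1}$.
\item For a real matrix field $F\in L^2(\T^3_n)$, with $\widehat F(\xi)=\int_{\T^3_n}Fe^{-i\xi\cdot y}dy$,
\begin{equation}\label{bessel}
\sum_m\Big(\int_{\T^3_n}F:\nabla u_m\Big)^2=\frac1{n^3}\sum_{\xi\in S_n}\mm_\xi(\widehat F(\xi))\lesssim\iint_{|y-y'|_n\le1}|F(y)||F(y')|\,dy\,dy'\lesssim\norm F_{L^2}^2 .
\end{equation}
The same bounds hold for vector fields, with $u_m$ in place of $\nabla u_m$. By duality, $\norm{\sum_mh_mu_m}^2_{H^1(\T^3_n)}\lesssim\sum_mh_m^2$.
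\item There is $n_0$ such that, for $n\ge n_0$, $|\omega|=1$ and $b,b'\in\R^3$,
\[
\CC_n(\omega\otimes b)\gtrsim|b|^2,\qquad\sum_m\left|\omega\cdot\left(\nabla u_m(y)b-\nabla u_m(y')b'\right)\right|^2\gtrsim|b|^2\left(|y-y'|_n\wedge1\right)^2 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Everything except the decay of $Q_n$ is a property of Riemann sums. For the decay, choose the representative of $z$ and an index $i$ so that $|z|_n/\sqrt3\le|z_i|\le\pi n$. The set $S_n$ is a union of $O(n^2)$ lattice segments parallel to the $i$-th axis. On each of them the partial sums of $e^{i\xi\cdot z}$ are bounded by $|\sin(z_i/2n)|^{-1}\le\pi n/|z_i|$. Summation by parts gives the claim.

(ii) The equality follows from the definition of $u$. The Fourier transform of $\one_{B(0,1/2)}$ is bounded below on $|\xi|\le2$. By Parseval's identity the second expression is therefore $\lesssim\|\one_{B(0,1/2)}*F\|^2_{L^2}$, and it remains to expand the square.

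(iii) The first bound follows from (i) and $\CC(\omega\otimes b)\ge2\kappa|b|^2$. With $z=y-y'$, the second quantity equals
\[
\frac{2\chi}{n^3}\sum_{\xi\in S_n}|\xi|^{-5}|\Pi_\xi\omega|^2\left|(\xi\cdot b)e^{i\xi\cdot z}-\xi\cdot b'\right|^2=\CC_n(\omega\otimes b)+\CC_n(\omega\otimes b')+O\Big(\frac{|b||b'|}{1+|z|_n}\Big).
\]
This settles the case $|z|_n\ge R$, for a large constant $R$. Otherwise write $z=rv'$ and $b=|b|v$, with unit vectors $v,v'$ and $r=|z|_n\le R$. Keeping only the imaginary part gives the lower bound
\[
2\chi|b|^2r^2\cdot\frac1{n^3}\sum_{\xi\in S_n}|\xi|^{-5}|\Pi_\xi\omega|^2(\xi\cdot v)^2\,\frac{\sin^2(r\xi\cdot v')}{r^2}.
\]
This Riemann sum converges uniformly for $(\omega,v,v',r)\in(\mathbb S^2)^3\times[0,R]$. Its limit is continuous and strictly positive on this compact set.
\end{proof}

\begin{lemma}\label{lem:flow}
The processes $Y_t(y)-y$ and $G_t(y)=\int_0^t\nabla u(ds,Y_s(y))$ are independent Brownian motions with covariances $Q_n(0)$ and $\CC_n$, and $dM_t=dG_t\,M_t$. For fixed $y$ one can couple $M(y)$ and $\oM$ so that $\|M_t(y)-\oM_t\|_p\lesssim n^{-1}$. Moreover, for all $r\ge0$, $p\ge1$ and $y\ne y'$ in $\T_n^3$,
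\begin{gather}
\big\|\sup_{t\le T}|M_t(y)|\big\|_p\lesssim1,\qquad\norm{\nabla^r(Y_t-Y_s)(y)}_p\lesssim|t-s|^{1/2},\label{moments}\\
\PP\left(|Y_t(y)-Y_t(y')|_n\le1\right)\lesssim(1+|y-y'|_n)^{-p},\label{far}\\
\EE\left(|Y_t(y)-Y_t(y')|_n\wedge1\right)^{-p}\lesssim\left(|y-y'|_n\wedge1\right)^{-p}.\label{near}
\end{gather}
\end{lemma}
\begin{proof}
The first statement is L\'evy's theorem, together with $\nabla Q_n(0)=0$. Both $G$ and $\overline G$ take values in the traceless matrices, where $\CC(A)\ge3\kappa|A|^2$. On this space, therefore, $|\CC_n^{1/2}-\CC^{1/2}|\lesssim|\CC_n-\CC|\lesssim n^{-1}$. Drive $G$ and $\overline G$ by the same standard Brownian motion. The Burkholder--Davis--Gundy (BDG) and Gr\"onwall inequalities give the coupling bound, and also \eqref{moments} for $r\le1$.

For $r\ge2$ we have $d\nabla^rY=dG\,\nabla^rY+\sum_mR_m\,dw^m$. By Lemma \ref{lem:noise}(i), $\sum_m|R_m|^2$ is bounded by a polynomial in $|\nabla Y|,\dots,|\nabla^{r-1}Y|$. So \eqref{moments} follows by induction. Its case $r=0$ and Markov's inequality give \eqref{far}.

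Finally, $Y_t(y)-Y_t(y')$ is a driftless diffusion on $\T^3_n$ with covariance $2(Q_n(0)-Q_n(z))=O((|z|_n\wedge1)^2)$. Let $V\ge1$ be a fixed smooth function of $|z|_n>0$, equal to $|z|_n^{-p}$ for $|z|_n\le1/2$ and to $1$ for $|z|_n\ge1$. The generator applied to $V$ is $\lesssim V$. Localization and Gr\"onwall's lemma give \eqref{near}.
\end{proof}

\subsection{Concentration}
\begin{lemma}\label{lem:conc}
Let $\gamma\in\{1,2\}$ and $\Bz\in L^{2\gamma}$. Let $(f_i)$ be a countable family of smooth functions with
\[
n^{-1}|\nabla_xf_i|+(1+|b|)|\nabla_bf_i|\le L(1+|b|)^\gamma,
\]
and let $c_i\in\R$. If $Z=\sup_i(\langle f_i,\mu_n(t)\rangle-c_i)$ is integrable, then
\[
\norm{Z-\EE Z}_p\lesssim Ln^{-3/2}\norm{1+|\Bz|}_{L^{2\gamma}}^\gamma .
\]
\end{lemma}
\begin{proof}
Let $h=(h^m_s)$ be square integrable and put $\mathsf h_s=\sum_mh_s^mu_m$. The Malliavin derivatives in the direction $h$ are
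\[
\mathsf D_hY_t(y)=\int_0^tM_t(y)M_s(y)^{-1}\mathsf h_s(Y_s(y))\,ds,\qquad\mathsf D_hM_t=\nabla\mathsf D_hY_t .
\]
Set $\Lambda(y)=L(1+|\Bz(y/n)|)^\gamma$. From \eqref{cauchy} we get
\[
\left|\mathsf D_h\langle f_i,\mu_n(t)\rangle\right|\le n^{-3}\int_0^t\int_{\T^3_n}\Lambda(y)R_s(y)\left(|\mathsf h_s|+|\nabla\mathsf h_s|\right)(Y_s(y))\,dy\,ds,
\]
where $R_s$ is a fixed polynomial in $|M_s|,|M_t|,|\nabla M_s|,|\nabla M_t|$. Since $Y_s$ preserves volume, the Cauchy--Schwarz inequality and Lemma \ref{lem:noise}(ii) yield
\[
\left|\mathsf D\langle f_i,\mu_n(t)\rangle\right|^2\lesssim n^{-6}\int_0^t\int_{\T^3_n}\Lambda^2R_s^2\,dy\,ds .
\]
The right side does not depend on $i$, so it also bounds $|\mathsf DZ|^2$ when the family is finite. By \eqref{moments} and Minkowski's inequality, its norm in $L^{p/2}(\Omega)$ is $\lesssim L^2n^{-3}\|1+|\Bz|\|_{L^{2\gamma}}^{2\gamma}$ for $p\ge2$. We conclude with the Gaussian Poincar\'e inequality $\norm{Z-\EE Z}_p\le\sqrt{p-1}\,\norm{\,|\mathsf DZ|\,}_p$, valid for even $p$ \cite[Proposition 3.1]{NPR}. Countable families follow by monotone convergence and Fatou's lemma.
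\end{proof}

\subsection{Separation of the Stretched Vectors}
Two copies of the same vector, placed at different points, are unlikely to be stretched to nearly the same value.

\begin{proposition}\label{prop:two}
Let $n\ge n_0$, $|v|=1$, $t\in(0,T]$ and $0\le\alpha<3$. For $y\ne y'$ in $\T^3_n$,
\[
\EE\left|M_t(y)v-M_t(y')v\right|^{-\alpha}\lesssim t^{-\alpha/2}\left(|y-y'|_n\wedge1\right)^{-\alpha}.
\]
\end{proposition}
\begin{proof}
Put $\rho=|y-y'|_n\wedge1$, and let $K_s(y)$ be the matrix with columns $\nabla u_m(Y_s(y))M_s(y)v$. For $\theta\in[0,1]$ and $\widetilde w_\theta=t^{-1/2}w_{\theta t}$,
\[
\frac{M_{\theta t}(y)v-M_{\theta t}(y')v}{\rho\sqrt t}=\int_0^\theta\Xi_{\theta'}\,d\widetilde w_{\theta'},\qquad\Xi_\theta=\frac{K_{\theta t}(y)-K_{\theta t}(y')}\rho .
\]
By Lemma \ref{lem:noise}(i) and \eqref{moments}, for $j=0,1$ we have $\|\nabla^jK_s\|_p\lesssim1$ and $\|\nabla^j(K_s-K_{s'})\|_p\lesssim|s-s'|^{1/2}$ at every point. If $\rho<1$, integrate the case $j=1$ along a shortest segment from $y'$ to $y$. If $\rho=1$, use $j=0$. In both cases $\norm{\Xi_\theta}_p\lesssim1$ and $\norm{\Xi_\theta-\Xi_{\theta'}}_p\lesssim|\theta-\theta'|^{1/2}$.

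By Lemma \ref{lem:noise}(iii), the least eigenvalue of $\Xi_\theta\Xi_\theta^T$ is
\[
\gtrsim|M_{\theta t}(y)|^{-4}\rho^{-2}\left(|Y_{\theta t}(y)-Y_{\theta t}(y')|_n\wedge1\right)^2 .
\]
All its negative moments are bounded, by \eqref{moments} and \eqref{near}. Hence Lemma \ref{lem:small} applies.
\end{proof}

\section{The Case of the Wasserstein Distance}\label{sec:rate}
The proof of Theorem \ref{thm:rate} has three parts. We first estimate weighted occupation measures of $y\mapsto M_t(y)b$ in total variation. Summing this estimate over spatial scales gives the upper bound. The lower bound comes from the size of $\nabla B^n_t$.

\subsection{The Occupation Measure}
\begin{proposition}\label{prop:tv}
Let $n\ge n_0$, $t\in(0,T]$, $b\in\R^3$ and $N\ge1$. Let $\psi\in C^1(\T^3_n)$ satisfy $|\psi|\le1$ and $\norm\psi_{W^{1,1}}\le N$. Let $\ell(M)$ be either $1$ or an entry of $M$. Then
\[
\EE\sup_{g\in C(\R^3),\,|g|\le1}\left|\int_{\T^3_n}\psi(y)\Big(\ell(M_t(y))g(M_t(y)b)-\EE\big[\ell(M_t(y))g(M_t(y)b)\big]\Big)dy\right|\lesssim N^{3/5},
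\]
with a constant depending only on $\chi$ and $T$.
\end{proposition}

Step 1 below uses a regularized Jacobian, as in the study of polynomial images of Gaussian measures \cite{BKZ}. Step 3 is related to the two point criterion for square integrable occupation densities \cite{GH}.

\begin{proof}
Rescaling $g$, we may assume that $b=v$ is a unit vector; the case $b=0$ corresponds to constant $g$. For $s\le t$ put
\[
\beta_s(y)=t^{-1/2}(M_s(y)v-v),
\]
and let $\nu$ be the image under $\beta_t$ of the signed measure $\psi\,\ell(M_t)\,dy$. We have to show that $\EE\norm{\nu-\EE\nu}_{TV}\lesssim N^{3/5}$. By \eqref{moments}, all moments of $\beta_t$, $\nabla\beta_t$ and $\nabla^2\beta_t$ are bounded. Let $\varrho_\eps$, $0<\eps\le1$, be a standard mollifier on $\R^3$ supported in $B(0,\eps)$.

\emph{Step 1: Removing the mollifier.} We claim that
\begin{equation}\label{besov}
\EE\norm{\nu-\varrho_\eps*\nu}_{TV}\lesssim N\eps^{1/72}.
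\end{equation}
Let $A=\nabla\beta_t(y)$ and $J=\det A$, and let $\sigma$ be the least singular value of $A$. Letting $y'\to y$ in Proposition \ref{prop:two}, Fatou's lemma gives $\EE|A\omega|^{-5/2}\lesssim1$ for each unit vector $\omega$. In particular $\int_{\mathbb S^2}|A\omega|^{-5/2}d\omega$ is a.s.\ finite, which forces $\sigma>0$. Since $|A\omega|\le2\sigma$ on a spherical cap of radius $\sigma/|A|$, this integral is $\gtrsim\sigma^{-1/2}|A|^{-2}$. Using $|J|\ge\sigma^3$ we get
\begin{equation}\label{det}
\EE|J|^{-1/12}\le\EE\sigma^{-1/4}\le\left(\EE\left[\sigma^{-1/2}|A|^{-2}\right]\EE|A|^2\right)^{1/2}\lesssim1 .
\end{equation}

Let $g\in C^1$ with $|g|\le1$, let $|h|\le\eps$, and set $\widetilde g=\int_0^1g(\cdot+\theta h)\,d\theta$. By the chain rule,
\[
J\left(g(\beta_t+h)-g(\beta_t)\right)=\big((\adj A)h\big)\cdot\nabla_y\left[\widetilde g(\beta_t)\right].
\]
For $0<\eta\le1$ write $1=\frac{J^2}{J^2+\eta^2}+\frac{\eta^2}{J^2+\eta^2}$, and integrate by parts in the first term. This gives
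\[
\left|\int(g(\cdot+h)-g)\,d\nu\right|\lesssim\eps\int\left|\nabla\Big(\psi\,\ell(M_t)\frac{J\adj A}{J^2+\eta^2}\Big)\right|dy+\int|\psi\,\ell(M_t)|\Big(\frac\eta{|J|}\Big)^{1/24}dy .
\]
The right side depends on neither $g$ nor $h$. By \eqref{moments}, \eqref{det} and the Cauchy--Schwarz inequality, its mean is $\lesssim N(\eps\eta^{-2}+\eta^{1/24})$. The choice $\eta=\eps^{1/3}$ proves \eqref{besov}.

\emph{Step 2: A martingale representation.} For $s<t$ put $\tau=t-s$, and let $M'$ have the law of $M_\tau(0)$. For a deterministic matrix $M$ and $a\in\R^3$ define
\[
H_s(M,a)=\EE\left[\ell(M'M)\,\varrho_\eps\big(a-t^{-1/2}(M'Mv-v)\big)\right].
\]
Define the matrix $\Gamma_s(M,a)$ by $\Gamma_s(M,a):E=\frac d{d\theta}H_s((I+\theta E)M,a)|_{\theta=0}$ for all matrices $E$. The function $H$ is smooth in $M$ and solves the backward Kolmogorov equation of the Markov process $M_s(y)$, whose law does not depend on $y$. By It\^o's formula, $k_\eps=\varrho_\eps*(\nu-\EE\nu)$ satisfies
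\begin{equation}\label{rep}
k_\eps(a)=\sum_m\int_0^t\Big(\int_{\T^3_n}\psi(y)\,\Gamma_s(M_s(y),a):\nabla u_m(Y_s(y))\,dy\Big)dw^m_s .
\end{equation}

Let $\det M=1$, and put $\beta=t^{-1/2}(Mv-v)$, $\omega=Mv/|Mv|$ and $\lambda=|Mv|\sqrt{\tau/t}$. Then
\[
t^{-1/2}(M'Mv-v)=\beta+\lambda\zeta,\qquad\zeta=\tau^{-1/2}(M'\omega-\omega).
\]
Differentiate under the expectation. Each entry of $\Gamma_s(M,a)$ is a finite combination, with coefficients $O(|M|^2)$, of the quantities
\[
(\varrho_\eps*\vartheta_\lambda)(a-\beta)\qquad\text{and}\qquad t^{-1/2}\partial_i(\varrho_\eps*\vartheta_\lambda)(a-\beta).
\]
Here $\vartheta_\lambda=\lambda^{-3}\vartheta(\cdot/\lambda)$, and $\vartheta$ ranges over the weighted densities of $\zeta$ given by Lemma \ref{lem:density}. Put the derivative on the wider of the two kernels. For $j=0,1$ and $\rho=\eps\vee\lambda$ we obtain
\[
|\nabla^j(\varrho_\eps*\vartheta_\lambda)(a)|\lesssim\rho^{-3-j}(1+|a|/\rho)^{-4}.
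\]
Let $r_s=\eps+\sqrt{(t-s)/t}\le2$. Since $|M|^{-2}r_s\lesssim\rho\lesssim|M|r_s$, it follows that
\[
|\Gamma_s(M,a)|\lesssim t^{-1/2}|M|^qr_s^{-4}\left(1+|a-\beta|/r_s\right)^{-4}.
\]
The convolution of $(1+|a|)^{-4}$ with itself is $\lesssim(1+|a|)^{-4}$. Hence, for $0\le\alpha<3$,
\begin{equation}\label{gamma}
\int_{\R^3}|\Gamma_s(M_s(y),a)||\Gamma_s(M_s(y'),a)|\,da\lesssim\frac{r_s^{\alpha-5}}t\,\frac{|M_s(y)|^q|M_s(y')|^q}{|\beta_s(y)-\beta_s(y')|^\alpha}.
\end{equation}

\emph{Step 3: The $L^2$ estimate.} Apply the It\^o isometry to \eqref{rep}. Use the first inequality in \eqref{bessel} after the volume preserving change of variables $Y_s$, and then use \eqref{gamma} with an exponent $\alpha=\alpha(s)$. We find
\[
\EE\norm{k_\eps}_{L^2}^2\lesssim\int_0^t\frac{r_s^{\alpha-5}}t\iint|\psi(y)|\,\EE\left[\one_{\{|Y_s(y)-Y_s(y')|_n\le1\}}\frac{|M_s(y)|^q|M_s(y')|^q}{|\beta_s(y)-\beta_s(y')|^\alpha}\right]dy'\,dy\,ds .
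\]
Fix $\delta\in(0,1)$. We take $\alpha=0$ for $s\le t/2$, where $r_s\ge2^{-1/2}$, and $\alpha=3-\delta$ for $s>t/2$. Apply H\"older's inequality, giving the singular factor an exponent $p>1$ with $\alpha p<3$. By Proposition \ref{prop:two}, \eqref{moments} and \eqref{far}, the expectation is
\[
\lesssim\left(|y-y'|_n\wedge1\right)^{-\alpha}(1+|y-y'|_n)^{-4}.
\]
Its integral in $y'$ is bounded uniformly in $n$. Therefore
\[
\EE\norm{k_\eps}_{L^2}^2\lesssim N\Big(1+\int_0^1(\eps+\sqrt\theta)^{-2-\delta}d\theta\Big)\lesssim N\eps^{-\delta}.
\]

\emph{Step 4: Conclusion.} For $R\ge1$, the moment bounds on $\beta_t$ give $\EE\int_{|a|>R}|k_\eps|\lesssim NR^{-3/\delta}$. On $\{|a|\le R\}$ we use Step 3 and the Cauchy--Schwarz inequality. With $R=\eps^{-\delta/3}$ this gives $\EE\norm{k_\eps}_{L^1}\lesssim N^{1/2}\eps^{-\delta}+N\eps$. By Jensen's inequality, \eqref{besov} also holds for $\EE\nu$. Thus
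\[
\EE\norm{\nu-\EE\nu}_{TV}\lesssim N^{1/2}\eps^{-\delta}+N\eps^{1/72}.
\]
It remains to take $\eps=N^{-36}$ and $\delta=1/360$.
\end{proof}

\subsection{The Upper Bound}
We sum over scales with the heat kernel, a device familiar from random matching problems \cite{AST}. Here it acts on the space variable only.

\begin{proposition}\label{prop:upper}
For $n\ge n_0$ and $\Bz\in W^{1,1}$ we have $\EE D_n(t)\lesssim n^{-1}\left(1+\norm{\Bz}_{W^{1,1}}\right)$.
\end{proposition}
\begin{proof}
By \eqref{cauchy} and \eqref{moments},
\begin{equation}\label{stab}
\Bz\mapsto\EE D_n(t)\quad\text{is Lipschitz on }L^1,\text{ uniformly in }n\text{ and }t.
\end{equation}
We may thus assume that $\Bz$ is smooth, and that $t>0$. For smooth $f$ with $|\nabla f|\le1$ put
\[
\Theta_f(x,x')=f\big(x,M_t(nx')\Bz(x)\big)-\EE f\big(x,M_t(nx')\Bz(x)\big).
\]
Lemma \ref{lem:flow} gives $\EE|\phi_t(x)-x|\lesssim n^{-1}$ and a coupling of $M_t$ with $\oM_t$ at distance $O(n^{-1})$. Hence
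\[
\EE D_n(t)\lesssim\frac{1+\norm{\Bz}_{L^1}}n+\EE\sup_f\left|\int_{\T^3}\Theta_f(x,x)\,dx\right| .
\]
Let $\pp_s$ be the heat kernel of $\T^3$ and $I_f(s)=\iint\pp_s(x-x')\Theta_f(x,x')\,dx\,dx'$. Then
\[
\int_{\T^3}\Theta_f(x,x)\,dx=I_f(1)-\int_0^1I_f'(s)\,ds,\qquad I_f'(s)=-\iint\nabla\pp_s(x-x')\cdot\nabla_x\Theta_f(x,x')\,dx'\,dx .
\]

Fix $x$ and write $b=\Bz(x)$, $M=M_t(nx')$. The derivative $\partial_{x_i}\Theta_f$ is the centred version of
\[
(\partial_{x_i}f)(x,Mb)+\sum_{j,l}\partial_i\Bz^{\,l}(x)\,M_{jl}\,(\partial_{b_j}f)(x,Mb).
\]
Each term has the form treated in Proposition \ref{prop:tv}, up to a deterministic coefficient. For $s\le1$ we have $|\nabla\pp_s|\lesssim s^{-2}$ and $\|\nabla^j\pp_s\|_{L^1}\lesssim s^{-j/2}$. If $s\ge n^{-2}$, a fixed multiple of $y\mapsto s^2\partial_i\pp_s(x-y/n)$ is therefore an admissible $\psi$, with $N\lesssim(n\sqrt s)^3$. It follows that
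\[
\EE\sup_f\left|\int\nabla\pp_s(x-x')\cdot\nabla_x\Theta_f(x,x')\,dx'\right|\lesssim\left(1+|\nabla\Bz(x)|\right)s^{-2}n^{-3}(n\sqrt s)^{9/5}.
\]
For $s<n^{-2}$ we use the trivial bound $(1+|\nabla\Bz(x)|)s^{-1/2}$ instead. Integrating in $x$ and $s$,
\[
\int_0^1\EE\sup_f|I_f'(s)|\,ds\lesssim\left(1+\norm{\nabla\Bz}_{L^1}\right)\int_0^1\min\left\{1,(n\sqrt s)^{-6/5}\right\}\frac{ds}{\sqrt s}\lesssim\frac{1+\norm{\nabla\Bz}_{L^1}}n .
\]

Finally $f(x,Mb)=f(x,0)+\sum_{j,l}b_lM_{jl}\,g_j(Mb)$, where $g_j(a)=\int_0^1\partial_{b_j}f(x,\theta a)\,d\theta$ satisfies $|g_j|\le1$. Apply Proposition \ref{prop:tv} with a multiple of $\pp_1(x-y/n)$ and $N\lesssim n^3$. This gives $\EE\sup_f|I_f(1)|\lesssim n^{-6/5}\norm{\Bz}_{L^1}$.
\end{proof}

\subsection{The Lower Bound}
\begin{proposition}\label{prop:lower}
For $\Bz\in H^1$ and all $n\ge1$,
\[
\EE D_n(t)\gtrsim\frac{\sqrt t\,\big(\int_{\T^3}|\Bz|^{1/2}dx\big)^2}{1+\norm{\nabla\Bz}_{L^2}+n\sqrt t\norm{\Bz}_{L^2}} .
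\]
\end{proposition}
\begin{proof}
Let $|v|=1$, let $\oM'$ be an independent copy of $\oM$, and put $X=(\oM_t-\oM'_t)v$. Then $\EE|X|^2=2(e^{10\kappa t}-1)\gtrsim t$ and $\EE|X|^4\lesssim t^2$. H\"older's inequality $\EE|X|^2\le(\EE|X|^{1/2})^{4/7}(\EE|X|^4)^{3/7}$ gives $\EE|X|^{1/2}\gtrsim t^{1/4}$. For every $a\in\R^3$ we have $2\EE|\oM_tv-a|^{1/2}\ge\EE|X|^{1/2}$. By homogeneity, every measurable field $B$ then satisfies
\begin{equation}\label{spread}
\int|b-B(x)|^{1/2}\,d\mu(t)\gtrsim t^{1/4}\int_{\T^3}|\Bz|^{1/2}dx .
\end{equation}

Fix a realization of the noise and take $B=B^n_t\in H^1$. By the pointwise inequality for Sobolev functions \cite{Ha}, there is $g\geq 0$ with $\norm g_{L^2}\lesssim\norm{\nabla B}_{L^2}$ such that
\[
|B(x)-B(x')|\le|x-x'|_1\,(g(x)+g(x'))
\]
for all $x,x'$ outside a null set. Let $\varpi$ be an optimal coupling of $\mu(t)$ and $\mu_n(t)$, with variables $(x,b)$ and $(x',b')$. Under $\varpi$, both $x$ and $x'$ are distributed according to the Lebesgue measure, and $b'=B(x')$. Hence
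\begin{align*}
\int|b-B(x)|^{1/2}d\varpi&\le\int\left(|b-b'|+|x-x'|_1\right)^{1/2}\left(1+g(x)+g(x')\right)^{1/2}d\varpi\\
&\lesssim D_n(t)^{1/2}\left(1+\norm{\nabla B^n_t}_{L^2}\right)^{1/2}.
\end{align*}
Together with \eqref{spread}, this gives $D_n(t)\gtrsim\sqrt t\,(\int|\Bz|^{1/2})^2/(1+\norm{\nabla B^n_t}_{L^2})$.

By \eqref{cauchy}, $\nabla B^n_t(\phi_t(x))=\nabla_x[M_t(nx)\Bz(x)]\,M_t(nx)^{-1}$. Since $\norm{\nabla M_t}_p\lesssim\sqrt t$, we obtain
\[
\EE\norm{\nabla B^n_t}^2_{L^2}\lesssim\norm{\nabla\Bz}_{L^2}^2+n^2t\norm{\Bz}_{L^2}^2 .
\]
Jensen's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Constants may now depend on $\Bz$. By \eqref{cauchy}, \eqref{moments} and the analogous bound for $\oM$, we have $\norm{D_n(t)-D_n(s)}_p\lesssim|t-s|^{1/2}$. Since $D_n(0)=0$, this gives $\EE D_n(t)\lesssim\sqrt t$, which also covers the finitely many $n<n_0$. So \eqref{rate} follows from Propositions \ref{prop:upper} and \ref{prop:lower}.

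Let $Z_n(t)=D_n(t)-\EE D_n(t)$. Lemma \ref{lem:conc} with $\gamma=1$ gives $\norm{Z_n(t)}_p\lesssim n^{-3/2}$. Therefore
\[
\norm{Z_n(t)-Z_n(s)}_p\lesssim\min\{n^{-3/2},|t-s|^{1/2}\}\le n^{-5/4}|t-s|^{1/12}.
\]
The process $Z_n$ is continuous, and Kolmogorov's criterion with $p>12$ yields
\begin{equation}\label{supZ}
\big\|\sup_{t\le T}|Z_n(t)|\big\|_p\lesssim n^{-5/4}.
\end{equation}
By the Borel--Cantelli lemma, $n\sup_{t\le T}|Z_n(t)|\to0$ almost surely. The remaining claims now follow from \eqref{rate}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose first that $\Bz$ is bounded. By \eqref{stab}, Proposition \ref{prop:upper} and density, $\sup_{t\le T}\EE D_n(t)\to0$. The proof of \eqref{supZ} used only $\Bz\in L^2$. Hence $\sup_{t\le T}D_n(t)\to0$ almost surely.

In general, replace $\Bz$ by $\Bz\one_{\{|\Bz|\le R\}}$. This changes $\mu_n(t)$ and $\mu(t)$, in total variation, by at most twice the measure of $\{|\Bz|>R\}$. The bounded Lipschitz distance induces the topology of $\mathcal Y$, and is dominated both by $\WW$ and by total variation. We conclude by letting $R\to\infty$ along the integers.
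\end{proof}

\section{The Case of Smooth Observables}\label{sec:clt}
In this section $\Bz\in L^4$, and constants may depend on $\Bz$ and on the test functions. We first reduce $\XX^n$ to a martingale, then find the limit of its quadratic variation, and finally pass to the limit.

\subsection{Reduction to a Martingale}
The Riemann sum bound $|\CC_n-\CC|\lesssim n^{-1}$ is too weak at the scale $n^{-3/2}$. We improve it with two lattice point estimates. For every $\eps>0$, and every homogeneous polynomial $\mathsf P$ of degree $4$ with zero mean on $\mathbb S^2$,
\[
\#\{k\in\Z^3:|k|\le R\}=\tfrac43\pi R^3+O(R^{21/16+\eps}),\qquad\sum_{|k|\le R}\mathsf P(k)=O(R^{4+83/64+\eps}).
\]
The first is due to Heath-Brown \cite{HB} and the second to Zheng \cite{Zh}. They are needed only to centre the fluctuations at $\mu$ rather than at $\EE\mu_n$.

We have
\[
\CC_n(A)=2\chi\sum_{n\le|k|\le2n}|k|^{-7}\left(|k|^2|Ak|^2-(k\cdot Ak)^2\right).
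\]
The quartic in brackets is a multiple of $|k|^4$ plus a polynomial $\mathsf P$ as above. Both $21/16$ and $83/64$ are less than $4/3$, so summation by parts gives $|\CC_n-\CC|\lesssim n^{-5/3}$.

Let $P^n_tf(x,b)=\EE f(\phi_t(x),\nabla\phi_t(x)b)$. By Lemma \ref{lem:flow}, this semigroup has generator
\[
\mathcal L^n(b):\nabla_b^2+\tfrac1{2n^2}Q_n(0):\nabla_x^2,\qquad\text{where }\ 2\,\omega\cdot\mathcal L^n(b)\omega=\CC_n(\omega\otimes b).
\]
The generators are equicontinuous on $\TT$. So are $P^n_t$ and $P_t$ for $t\le T$, as one sees by differentiating under the expectation and using the moments of $M_t^{\pm1}$ and $\oM_t^{\pm1}$. By Duhamel's formula,
\begin{equation}\label{semigroups}
P^n_tf-P_tf=O(n^{-5/3}),\qquad P^n_tf-f=O(t)\qquad\text{in every seminorm of }\TT.
\end{equation}
Hence $\widetilde\XX^n_t(f)=n^{3/2}\left(\langle f,\mu_n(t)\rangle-\EE\langle f,\mu_n(t)\rangle\right)$ differs from $\XX^n_t(f)$ by $O(n^{-1/6})$, uniformly in $t$.

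For a bounded, piecewise continuous, deterministic path $s\mapsto g_s\in\TT$ set
\[
\NN^n_t[g]=n^{-3/2}\sum_m\int_0^t\Big(\int_{\T^3_n}\big(F_{g_s}:\nabla u_m(y)+n^{-1}\nabla_xg_s\cdot u_m(y)\big)\,dy\Big)dw^m_s,
\]
where $F_{g_s}$ and $\nabla_xg_s$ are evaluated at $(y/n,B^n_s(y/n))$. It\^o's formula and \eqref{cauchy} give
\begin{equation}\label{mart}
\widetilde\XX^n_s(P^n_{t-s}f)=\NN^n_s[P^n_{t-\cdot}f],\qquad s\le t .
\end{equation}
By \eqref{cauchy} and \eqref{moments}, all moments of $\int_{\T^3}(1+|B^n_s|)^4dx$ are bounded. Let $|g|_*$ be the supremum over time of the first order seminorms of $g$. By \eqref{bessel} and the BDG inequality,
\begin{equation}\label{martbound}
\norm{\NN^n_t[g]-\NN^n_s[g]}_p\lesssim|g|_*\,|t-s|^{1/2},
\end{equation}
with a constant independent of $g$. The part of $\NN^n$ containing $\nabla_xg$ obeys the same bound with an extra factor $n^{-1}$.

\subsection{Convergence of the Spectrum}
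Fix $s\in[0,T]$ and a matrix $F$ with entries in $\TT$. Let $F^n(x)=F(x,B^n_s(x))$, with Fourier coefficients $c^n_k=\int_{\T^3}F^ne^{-ik\cdot x}dx$. Let $\Phi_x=F(x,\mathcal M_s(\cdot)\Bz(x))$. We compare the measures
\[
\Sigma^n=(2\pi)^{-3}\sum_{k\in\Z^3}c^n_k\otimes\overline{c^n_k}\;\delta_{k/n},\qquad\Sigma=\int_{\T^3}\Sigma_{\Phi_x}\,dx .
\]
When $F=F_{g_s}$, the equality in \eqref{bessel} shows that the first part of $\NN^n[g]$ has quadratic variation with density $(2\pi)^3\int\mm_\xi:\Sigma^n(d\xi)$ at time $s$. On the other hand $(2\pi)^3\int\mm_\xi:\Sigma(d\xi)=\qq_s(g_s,g_s)$.

\begin{proposition}\label{prop:spec}
We have $\int\mm_\xi:\Sigma^n(d\xi)\to\int\mm_\xi:\Sigma(d\xi)$ in $L^1(\Omega)$.
\end{proposition}

We will use the equality of Eulerian and Lagrangian averages. Let $\Psi$ be a nonnegative or integrable random field which is a function of $u^\infty$ commuting with translations. For a probability density $h$ on $\R^3$, stationarity and volume preservation give
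\begin{equation}\label{EL}
\EE\Psi(0)=\EE\int(h\Psi)(Y^\infty_s(y))\,dy=\int\EE\left[h(y+Y^\infty_s(0))\Psi(Y^\infty_s(0))\right]dy=\EE\Psi(Y^\infty_s(0)).
\end{equation}

\begin{proof}
\emph{Step 1: Smooth symbols.} Let $\varphi\in C_c^\infty(\R^3)$, and write $\varphi(\xi)=\int K(z)e^{i\xi\cdot z}dz$ with $K$ in the Schwartz class. We show that $\int\varphi\,d\Sigma^n\to\int\varphi\,d\Sigma$ in $L^1(\Omega)$. Parseval's identity and the change of variables given by the flow yield
\begin{align*}
\int\varphi\,d\Sigma^n&=\int_{\T^3}\int_{\R^3}K(z)\,F^n(x+z/n)\otimes F^n(x)\,dz\,dx\\
&=\int_{\T^3}\int_{\R^3}K^n(x,z)\,F^n(\phi_s(x+z/n))\otimes F^n(\phi_s(x))\,dz\,dx,
\end{align*}
where $K^n(x,z)=K(Y_s(nx+z)-Y_s(nx))$. By \eqref{moments}, $\norm{K^n(x,z)}_p\lesssim(1+|z|)^{-4}$.

Put $E^n(x,z)=F(x,M_s(nx+z)\Bz(x))$. Both $E^n(x,z)$ and $F^n(\phi_s(x+z/n))$ are bounded in $L^2(dx;L^4(\Omega))$, uniformly in $n$ and $z$. By \eqref{cauchy}, the $L^4(\Omega)$ norm of their difference is
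\[
\lesssim\frac{1+|z|}n\left(1+|\Bz(x)|\right)^2+\left|\Bz(x+\tfrac zn)-\Bz(x)\right|\left(1+|\Bz(x)|+|\Bz(x+\tfrac zn)|\right).
\]
For each $z$ this tends to zero in $L^2(dx)$, since translations are continuous in $L^4$. Up to an error vanishing in $L^1(\Omega)$, we may thus replace the integrand by
\[
V^n(x,z)=K^n(x,z)\,E^n(x,z)\otimes E^n(x,0).
\]
It satisfies the integrable bound
\begin{equation}\label{Vbound}
\norm{V^n(x,z)}_p\lesssim(1+|z|)^{-4}(1+|\Bz(x)|)^4 .
\end{equation}

Fix $x\ne x'$ in $\T^3$ and $z,z'\in\R^3$, and let $(y_1,\dots,y_4)=(nx,\,nx+z,\,nx',\,nx'+z')$. Put $X^i=Y(y_i)-y_i$. The process $(X^i,M(y_i))_{i\le4}$ is a driftless diffusion whose starting point does not depend on $n$. Its diffusion matrix is built from $\nabla^rQ_n(y_i-y_j+X^i-X^j)$, $r\le2$, multiplied by at most two entries of the matrices $M(y_i)$.

Since $|nx-nx'|_n\to\infty$, Lemma \ref{lem:noise}(i) shows that this diffusion matrix converges locally uniformly. The limit corresponds to two independent copies of $(Y^\infty,\nabla Y^\infty)$, observed at the points $0,z$ and $0,z'$ respectively. The limit equation has locally Lipschitz coefficients of linear growth, so its martingale problem is well posed. By the stability theorem \cite[Theorem 11.1.4]{SV}, the diffusions converge in law.

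Together with \eqref{Vbound}, this shows that the covariance of $V^n(x,z)$ and $V^n(x',z')$ tends to zero, and that
\[
\EE V^n(x,z)\to\EE\left[K(Y^\infty_s(z)-Y^\infty_s(0))\,\Phi_x(Y^\infty_s(z))\otimes\Phi_x(Y^\infty_s(0))\right].
\]
Set $\Psi_x(y)=\int K(z)\Phi_x(y+z)\otimes\Phi_x(y)\,dz$. The integral in $z$ of the last limit is $\EE\Psi_x(Y^\infty_s(0))$. By \eqref{EL}, this equals $\EE\Psi_x(0)=\int\varphi\,d\Sigma_{\Phi_x}$. Dominated convergence, applied to the mean and to the variance, gives $\iint V^n\,dz\,dx\to\int\varphi\,d\Sigma$ in $L^2(\Omega)$.

\emph{Step 2: The boundary of the shell.} The symbol $\mm_\xi$ jumps on $\partial S$, so we must check that no mass accumulates there. For $|k|\le3n$, apply Lemma \ref{lem:conc} with $\gamma=2$ to the real and imaginary parts of the entries of $e^{-ik\cdot x}F$. This gives
\[
\EE|c^n_k-\EE c^n_k|^2\lesssim n^{-3}.
\]
By \eqref{cauchy}, the means $\EE c^n_k$ are the Fourier coefficients of $x\mapsto\EE F\big(x,M_s(0)\Bz(x-Y_s(0)/n)\big)$. By Lemma \ref{lem:flow} and continuity of translations, these functions converge in $L^2(\T^3)$ to $P_sF(x,\Bz(x))$. Hence $\sum_{|k|\ge n/2}|\EE c^n_k|^2\to0$.

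For $0<\delta<1/4$, let $0\le\varphi_\delta\le1$ be smooth, equal to $1$ near $\partial S$, and supported within distance $\delta$ of $\partial S$. Its support contains $O(\delta n^3+n^2)$ points $k/n$. By the last two estimates and Step 1,
\[
\int\varphi_\delta\,d\tr\Sigma=\lim_{n\to\infty}\EE\int\varphi_\delta\,d\tr\Sigma^n\lesssim\delta .
\]
The measures $\Sigma^n$ and $\Sigma$ take nonnegative Hermitian values, and $\mm_\xi$ is bounded. So $\varphi_\delta\mm_\xi$ contributes $O(\delta)$ in the limit. The remainder $(1-\varphi_\delta)\mm_\xi$ belongs to $C_c^\infty$ and is covered by Step 1. We let $\delta\to0$.
\end{proof}

\subsection{Passage to the Limit}
\begin{proof}[Proof of Theorem \ref{thm:clt}]
It suffices to consider $\widetilde\XX^n$.

\emph{Step 1: Tightness.} For $s<t$, \eqref{mart} gives
\[
\widetilde\XX^n_t(f)-\widetilde\XX^n_s(f)=\NN^n_t[P^n_{t-\cdot}f]-\NN^n_s[P^n_{t-\cdot}f]+\NN^n_s\left[P^n_{s-\cdot}(P^n_{t-s}f-f)\right].
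\]
By \eqref{semigroups} and \eqref{martbound}, its norm in $L^p(\Omega)$ is $\lesssim|t-s|^{1/2}$. Kolmogorov's criterion gives tightness.

\emph{Step 2: Finite dimensional laws.} Take finitely many $f_i\in\TT$ and $t_i\in[0,T]$, and put $g_s=\sum_i\one_{\{s\le t_i\}}P_{t_i-s}f_i$. By \eqref{semigroups}--\eqref{martbound}, the sum $\sum_i\widetilde\XX^n_{t_i}(f_i)$ equals the first part of $\NN^n_T[g]$, up to an error vanishing in $L^2(\Omega)$.

The density of the quadratic variation of this continuous martingale is bounded in $L^1(\Omega)$, uniformly in $n$ and $s$. By Proposition \ref{prop:spec} it converges to $\qq_s(g_s,g_s)$ for each $s$. The quadratic variation at time $T$ therefore converges in $L^1(\Omega)$ to the constant $\int_0^T\qq_s(g_s,g_s)\,ds$. By the martingale central limit theorem, the limit law is centred Gaussian with this variance. The Cram\'er--Wold device gives the joint convergence and \eqref{cov}.

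\emph{Step 3: Positivity of the variance.} We first claim that, as $s\to0$,
\begin{equation}\label{linear}
\norm{\mathcal M_s(0)-I-\nabla u^\infty(s,0)}_p=o(\sqrt s).
\end{equation}
By \eqref{EL}, the left side is at most
\[
\norm{\nabla Y^\infty_s(0)-I-\nabla u^\infty(s,0)}_p+\norm{\nabla u^\infty(s,0)-\nabla u^\infty(s,Y^\infty_s(0))}_p .
\]
The first term is $O(s)$ by the BDG inequality. The smooth field $s^{-1/2}u^\infty(s,\cdot)$ has a fixed law and $Y^\infty_s(0)\to0$. Hence the second difference, divided by $\sqrt s$, tends to zero in probability. It is bounded in every $L^p(\Omega)$, again by \eqref{EL}. This proves \eqref{linear}.

Fix $x$ in the set \eqref{nondeg}. Put $b=\Bz(x)$, $H=\nabla_b^2P_tf(x,b)$ and $F_s=F_{P_{t-s}f}(x,\cdot)$. The functions $F_s$ have uniformly bounded second derivatives, and $\nabla F_s(b)\to\nabla F_0(b)$. Taylor's formula, \eqref{linear} and the properties of the seminorm $[\,\cdot\,]$ give
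\[
\lim_{s\to0}s^{-1}\left[F_s(\mathcal M_sb)\right]^2=\left[H\zeta\otimes b+\nabla_bP_tf(x,b)\otimes\zeta\right]^2,\qquad\zeta=\nabla u^\infty(1,\cdot)\,b .
\]
A Fourier mode $\widehat u\perp\xi$ of $u^\infty(1,\cdot)$ gives $\widehat\zeta=i(\xi\cdot b)\widehat u$. The corresponding mode of the matrix in brackets maps $\xi$ to $i(\xi\cdot b)^2H\widehat u$. The limit is therefore
\[
(2\pi)^3\,4\chi^2\int_S|\xi|^{-10}(\xi\cdot b)^4\,|\Pi_\xi H\Pi_\xi|^2\,d\xi .
\]
Since $H$ is symmetric and nonzero, $a\cdot Ha\ne0$ for some $a$. Then $\Pi_\xi H\Pi_\xi\ne0$ for $\xi\perp a$, and hence on a nonempty open subset of $S$. Since $b\ne0$, the integral is strictly positive.

Fatou's lemma in $x$ now gives $\liminf_{s\to0}s^{-1}\qq_s(P_{t-s}f,P_{t-s}f)>0$. By \eqref{cov}, the variance of $\XX_t(f)$ is positive.
\end{proof}

\appendix
\section{Two Non-Degeneracy Lemmas}\label{app}
The first lemma is proved by freezing the diffusion coefficient over a short final interval. This idea is due to Fournier and Printems \cite{FP}; see also \cite{DR}. We iterate it to reach every exponent below the dimension.

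\begin{lemma}\label{lem:small}
Let $X_s=\int_0^s\Xi_r\,dw_r$, $s\in[0,1]$, take values in $\R^3$, where $w$ is a standard Brownian motion of any finite dimension and $\Xi$ is continuous and adapted. Suppose that for all $p\ge1$ and $s,s'\in[0,1]$,
\[
\norm{\Xi_s}_p\le K_p,\qquad\norm{\Xi_s-\Xi_{s'}}_p\le K_p|s-s'|^{1/2},\qquad\norm{\det(\Xi_s\Xi_s^T)^{-1}}_p\le K_p .
\]
Then, for $0\le\alpha<3$, $\EE|X_1|^{-\alpha}$ is bounded by a constant depending only on $\alpha$ and $(K_p)_p$.
\end{lemma}
\begin{proof}
Call $\alpha\in[0,3)$ admissible if, for every $s_0\in(0,1]$,
\[
\PP(|X_s|\le\eps)\le C(\alpha,s_0,(K_p)_p)\,\eps^\alpha\qquad\text{for all }s\in[s_0,1],\ \eps>0 .
\]
It is enough to prove that every $\alpha<3$ is admissible. Clearly $0$ is.

Let $\alpha$ be admissible, $s\ge s_0$, $\eps\le s_0/2$ and $0<\delta<1/2$. Put $X'=X_{s-\eps}+\Xi_{s-\eps}(w_s-w_{s-\eps})$. The BDG inequality gives $\norm{X_s-X_{s-\eps}}_p\lesssim\eps^{1/2}$ and $\norm{X_s-X'}_p\lesssim\eps$. By Markov's inequality with large $p$, outside an event of probability $O(\eps^3)$ we have
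\[
|X_s-X_{s-\eps}|\le\eps^{1/2-\delta},\qquad|X_s-X'|\le\eps^{1-\delta},\qquad\det(\Xi_{s-\eps}\Xi_{s-\eps}^T)\ge\eps^{2\delta}.
\]
If also $|X_s|\le\eps$, then $|X_{s-\eps}|\le2\eps^{1/2-\delta}$ and $|X'|\le2\eps^{1-\delta}$.

Given the past up to time $s-\eps$, the variable $X'$ is Gaussian. When the bound on the determinant holds, its conditional density is $\lesssim\eps^{-3/2-\delta}$. Hence
\[
\PP(|X_s|\le\eps)\lesssim\eps^3+\eps^{3/2-4\delta}\,\PP\left(|X_{s-\eps}|\le2\eps^{1/2-\delta}\right)\lesssim\eps^{(3+\alpha)/2-7\delta},
\]
where we used admissibility with $s_0/2$. So every exponent below $(3+\alpha)/2$ is admissible, and iteration gives the claim.
\end{proof}

The second lemma is a standard consequence of Malliavin calculus. We include it to check that the constants are uniform.

\begin{lemma}\label{lem:density}
Let $n\ge n_0$, $|\omega|=1$, $\tau\in(0,T]$ and $\zeta=\tau^{-1/2}(M_\tau(0)\omega-\omega)$. Let $\Psi$ be a monomial of degree at most two in the entries of $M_\tau(0)$. Then $\EE[\Psi g(\zeta)]=\int g\vartheta\,da$ for all bounded measurable $g$. The function $\vartheta$ lies in a bounded subset of the Schwartz space which depends only on $\chi$ and $T$.
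\end{lemma}
\begin{proof}
The process $M=M(0)$ solves a linear equation with uniformly bounded constant coefficients, driven by a standard Brownian motion in the traceless matrices. Its iterated Malliavin derivatives have bounded moments and are supported in $[0,\tau]^k$. Thus $\Psi$ and $\zeta$ are uniformly bounded in every space $\mathbb D^{k,p}$.

By Lemma \ref{lem:noise}(iii), the Malliavin matrix of $\zeta$, evaluated on a unit vector $v$, equals
\[
\frac1\tau\int_0^\tau\CC_n\left((M_\tau M_s^{-1})^Tv\otimes M_s\omega\right)ds\gtrsim\Big(\sup_{s\le T}|M_s|\Big)^{-q}.
\]
Its inverse therefore has uniformly bounded moments. The integration by parts formula \cite[Proposition 2.1.4]{Nu} gives $|\EE[\Psi\zeta^{\alpha'}\partial^\alpha g(\zeta)]|\lesssim\norm g_{L^\infty}$ for all multi-indices $\alpha,\alpha'$. Taking $g(a)=e^{i\eta\cdot a}$, we see that $\eta\mapsto\EE[\Psi e^{i\eta\cdot\zeta}]$ is uniformly bounded in the Schwartz space. Fourier inversion concludes the proof.
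\end{proof}

\end{document}
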